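\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Continuous emission without a gain threshold in an atom laser with three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite Bose--Einstein condensate, pumped in a trap next to a region with two-body attraction and three-body repulsion, can emit a beam of constant amplitude for all time. We derive an explicit sufficient condition for this emission. For the trap simulated by Carpentier \emph{et al.}, who found a critical gain of $0.0375$, it holds for every gain $0<\Gamma\le0.13$. For shallow traps of any shape and weak gain, we also prove that the stationary beam is nonlinearly stable and that the perturbed field returns to it locally. No losses, gain saturation or spectral assumptions are needed.
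\end{abstract}

\section{Introduction}

Since the first outcoupling of atoms from a Bose--Einstein condensate \cite{mewes}, a continuous coherent atomic beam has been a goal of matter-wave interferometry. Condensates can now be sustained indefinitely \cite{chen}, so the extraction of a steady beam is a practical question. Outcoupling by interactions leaves the trap intact and does not need gravity, but two-body attraction alone produces trains of solitons \cite{soliton}. Carpentier, Michinel, Olivieri and Novoa \cite{source} added three-body repulsion. Their simulations showed continuous wave (CW) emission over a finite time when the gain exceeded a critical value, and they estimated an emission condition from a waveguide analogy.

The stability of other pumped atom lasers has been studied in models with losses or saturation \cite{pumped}. Zezyulin and Konotop \cite{zk} constructed stationary currents absorbed or emitted by complex potentials in a defocusing medium. These contain infinitely many atoms, and their stability was examined at the linear level, numerically in the emitting case. Without gain, the cubic-quintic kink is orbitally stable \cite{hkp}, and its pinning by a weak potential is analysed in \cite{kp}. Solutions containing kinks have been constructed for conservative equations at large relative speeds \cite{llt}. These results do not cover a beam fed by unsaturated gain, for which neither atom number nor energy is conserved and the front may be arbitrarily slow.

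In this paper we establish CW operation of the device of \cite{source} rigorously. Emitting eigenstates exist at arbitrarily weak gain (Theorem~\ref{t1}) and under an explicit nonperturbative condition (Theorem~\ref{t4}). Whatever the gain, each eigenstate with the flat-top amplitude is the long-time limit of a finite cloud (Theorem~\ref{t2}). At weak gain the beam is asymptotically stable under the full nonlinear dynamics (Theorem~\ref{t3}). In particular, the device has no intrinsic gain threshold. We know of no earlier proof of permanent emission or nonlinear stability for such a source.

\section{Configuration and model}

We write $x,t$ for the dimensionless variables of \cite{source} and study
\begin{equation}\label{nls}
i\psi_t=-\tfrac12\psi_{xx}+\big[V(x)+i\Gamma g(x)+\theta(x)F(|\psi|^2)\big]\psi,
\qquad F(\rho)=-\alpha\rho+\beta\rho^2 ,
\end{equation}
where $\alpha,\beta>0$, $\Gamma\ge0$ and $\theta$ is the step function. The signs in $F$ are those of two-body attraction and three-body repulsion, as described in the text of \cite{source}; the equation printed there has them reversed. The trap $V\le0$ and the pump profile $g\ge0$ have bounded variation, are supported in $[-L,0]$, and have nonzero integrals.

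An \emph{emitting state} of amplitude $A>0$ and velocity $k>0$ is a solution $e^{-i\mu t}\phi(x)$ with $\mu<0$ and $\phi(-\infty)=0$ such that, up to a constant phase, $\phi-Ae^{ikx}$ and its derivative decay exponentially as $x\to+\infty$. Its chemical potential and sound speed $c$ are given by
\begin{equation}\label{mu}
\mu=\tfrac12k^2+F(A^2),\qquad c^2=A^2F'(A^2).
\end{equation}
We call the state \emph{flat-top} if $A=A_*$, where
\[
A_*^2=\frac{3\alpha}{4\beta},\qquad c_*^2=\frac{3\alpha^2}{8\beta},\qquad F(A_*^2)=-\tfrac12c_*^2 .
\]
At this amplitude the beam can be joined to the vacuum by the known kink $A_*K$, with
\begin{equation}\label{kink}
K(x)=(1+e^{2c_*x})^{-1/2},\qquad \tfrac12K''=\big[F(A_*^2K^2)-F(A_*^2)\big]K .
\end{equation}

The trap enters through a linear problem. For $\mu=-\kappa^2/2$ with $\kappa\ge0$, let $y$ solve $-\frac12y''+(V+i\Gamma g)y=\mu y$ with $y=e^{\kappa x}$ for $x\le-L$, and define
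\[
m(\mu,\Gamma)=y'(0)/y(0).
\]
We have $\im(\bar yy')(0)=2\Gamma\int g|y|^2$. Hence for $\Gamma>0$ the function $m$ is finite and continuous in $\mu\le0$, and $\im m>0$.

\section{Emitting eigenstates}

For a stationary solution put $\rho=|\phi|^2$ and $\phi'/\phi=s+iv$. Then $\rho'=2s\rho$ and $(\rho v)'=2\Gamma g\rho$. On $x>0$ we use the usual phase-plane reduction, as in \cite{zk}. An emitting state has $\rho v=A^2k$ and $|\phi|''=2(F(\rho)-\mu)|\phi|+A^4k^2/|\phi|^3$ there. One integration gives
\begin{equation}\label{first}
\rho^2s^2=(\rho-A^2)^2\Big[\tfrac{2\beta}3\rho(\rho-\rho_1)-k^2\Big],\qquad \rho_1=2(A_*^2-A^2).
\end{equation}
Conversely, a solution with this $\mu$ and current that satisfies \eqref{first} at $x=0$ satisfies it for all $x>0$.

Fix $A$ with $A_*^2\le A^2<\alpha/\beta$, and put $\mu_0=F(A^2)<0$. We call the trap \emph{shallow} if $y>0$ on $(-\infty,0]$ for $(\mu,\Gamma)=(\mu_0,0)$. By Sturm comparison this holds if
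\begin{equation}\label{shallow}
V\ge-V_0,\qquad 2(V_0+\mu_0)L^2\le\pi^2/4 .
\end{equation}

\begin{theorem}\label{t1}
For a shallow trap there is a smooth branch of nodeless stationary solutions $\phi_\Gamma$, defined for small $\Gamma\ge0$, with $\phi_0>0$. For $\Gamma>0$ they are emitting states of amplitude $A$ and flux $A^2k=2\Gamma\int g\phi_0^2+O(\Gamma^2)$.
\end{theorem}

\begin{proof}
The monotone orbits of \eqref{first} tending to $A^2$ are
\[
s=M(\rho,k):=(A^2-\rho)\Big[\tfrac{2\beta}{3}\big(1-\rho_1/\rho\big)-k^2/\rho^2\Big]^{1/2}.
\]
Such an orbit joins a multiple of $y$ at $x=0$ exactly when
\begin{equation}\label{match}
m(\mu_0+k^2/2,\Gamma)=M(\rho(0),k)+iA^2k/\rho(0).
\end{equation}
Since $\rho_1\le0$, we have $\partial_\rho M(\rho,0)<0$. This is immediate for $\rho\le A^2$, and for $\rho>A^2$ it follows from $\partial_\rho\log|M|>(\rho-A^2)^{-1}-(2\rho)^{-1}>0$.

If $A>A_*$, the range of $M(\cdot,0)$ is $\mathbb R$. If $A=A_*$, it is $(-\infty,c_*)$. In that case $\kappa=c_*$, and $[(y'-\kappa y)e^{\kappa x}]'=2Vye^{\kappa x}$ gives $m(\mu_0,0)<c_*$. So \eqref{match} always has a solution with $\Gamma=k=0$. There the Jacobian in $(\rho(0),k)$ is, up to sign, diagonal with nonzero entries $\partial_\rho M$ and $A^2/\rho(0)$. The implicit function theorem gives the branch, and $A^2k=2\Gamma\int g\rho$ gives the flux. Finally, $\rho'=2\rho M$ implies that $\rho\to A^2$ at the exponential rate $2\sqrt{c^2-k^2}$.
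\end{proof}

Uniformly for small $\Gamma$, the density $\rho$ is comparable to $\min(1,e^{2\kappa x})$, and $v=O(\Gamma)$ vanishes for $x<-L$. On $x>0$, the functions $\rho-A^2$, $s$ and $s'$ are $O(e^{-cx})$.

\section{Continuous emission}

\subsection{Emission from a finite cloud}

An emitting state contains infinitely many atoms. We now show that a finite cloud can build it up. Here the trap need not be shallow, nor the gain weak.

\begin{theorem}\label{t2}
Let $e^{-i\mu t}\phi$ be any flat-top emitting state, with velocity $k$. There are $t_0,\sigma,C>0$ and a solution $\psi\in C([t_0,\infty);H^1(\mathbb R))$ of \eqref{nls} such that
\[
\big\|\psi(\cdot,t)-e^{-i\mu t}\phi\,K(\cdot-kt)\big\|_{H^1}\le Ce^{-\sigma t}.
\]
Its atom number is $A_*^2kt+\mathrm{const}+o(1)$.
\end{theorem}

Prescribing the behaviour at $t=+\infty$ is the strategy of multi-soliton constructions \cite{merle,llt}. Those rely on conservation laws or large speeds. We instead glue the resolvents of the source and of the front.

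\begin{proof}
Put $\Psi=\phi K(x-kt)$ and $\psi=e^{-i\mu t}(\Psi+e^{-\sigma t}u)$. Equation \eqref{nls} becomes
\begin{equation}\label{S}
\cS u:=iu_t+\tfrac12u_{xx}-Wu-i(\sigma+\Gamma g)u-B\bar u
=e^{\sigma t}\big[\mathcal R+\mathcal N(e^{-\sigma t}u)\big].
\end{equation}
Here $W=V-\mu+\theta[F(|\Psi|^2)+|\Psi|^2F'(|\Psi|^2)]$ is real and $B=\theta\Psi^2F'(|\Psi|^2)$. The term $\mathcal N(f)$ is a polynomial in $f,\bar f$ with terms of degree two to five, whose coefficients and their time derivatives are bounded. By \eqref{kink},
\[
-\mathcal R=(\phi'-ik\phi)K'+\phi K\big[F(A_*^2K^2)-F(A_*^2)-\theta\big(F(\rho K^2)-F(\rho)\big)\big].
\]
For $x<kt/2$, both $K'$ and $1-K$ are exponentially small. For $x>kt/2$, so are $\phi'-ik\phi$ and $\rho-A_*^2$. Thus $\|\mathcal R\|_{L^2}+\|\mathcal R_t\|_{L^2}\le Ce^{-\sigma_0t}$ for some $\sigma_0>0$.

We write $\|\cdot\|_j$ for the norm of $L^2_tH^j_x$ and $\|\cdot\|=\|\cdot\|_0$. The adjoint $\cS^*$ for the product $\re\iint u\bar f$ is obtained by reversing the sign of $i(\sigma+\Gamma g)$.

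\emph{Step 1: source and front separately.} Let $\cS_1$ be $\cS$ with $K$ replaced by $1$. Let $\cS_2$ be $\cS$ with $V=g=0$, $\theta=1$ and $\phi$ replaced by its limiting plane wave. The first operator is autonomous. The second becomes autonomous, and keeps its form, in the Galilean frame of the front. Fourier transformation in time of the equations for $(u,\bar u)$ gives in both cases
\begin{align*}
zu_1+\tfrac12u_1''-(W+i\Gamma g)u_1-Bu_2&=G_1,\\
-zu_2+\tfrac12u_2''-(W-i\Gamma g)u_2-\bar Bu_1&=G_2,\qquad z=\omega-i\sigma .
\end{align*}
After removal of the phases $e^{\pm ikx}$ for $\cS_1$, the coefficients have limits at $x=\pm\infty$. The limiting systems describe the vacuum and a plane wave. Their frequencies are real, those of the plane wave being $\pm(c_*^2\xi^2+\xi^4/4)^{1/2}$ up to a Doppler shift. The system is therefore Fredholm from $H^2$ to $L^2$ for $\im z<0$ \cite[Ch.~3]{kapitula}, and it is invertible for large $|\im z|$. By the analytic Fredholm theorem it is invertible outside a discrete subset of this half-plane. Fix $\sigma\in(0,\sigma_0)$ so that the line $\im z=-\sigma$ misses both exceptional sets.

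As $\omega\to+\infty$, the second equation gives $\|u_2\|_{L^2}\le C(\|u_1\|_{L^2}+\|G_2\|_{L^2})/\omega$. Multiplying the first by $\bar u_1$ and taking the imaginary part gives $\sigma\|u_1\|_{L^2}\le C\|u_2\|_{L^2}+\|G_1\|_{L^2}$, because $\Gamma g\ge0$. For $\omega\to-\infty$ the roles are exchanged. So the resolvent is uniformly bounded along the line on $L^2$, and hence on the operator domain $H^2$. By Plancherel's theorem and duality, test functions satisfy
\begin{equation}\label{model}
\|u\|_{-2}\le C\|\cS_j^*u\|_{-2},\qquad j=1,2 .
\end{equation}

\emph{Step 2: recovering two derivatives.} From now on $t\ge t_0$, and constants are independent of $t_0$. Let $u\in C_tL^2$ and $Z:=\|u\|+\|G\|<\infty$. Suppose either that $\cS u=G$, or that $\cS^*u=G$ and $u(t_0)=0$. We claim that
\begin{equation}\label{high}
\|u\|\le C\big(\|G\|+\|u\|_{-2}+\|u(t_0)\|_{H^{-2}}\big).
\end{equation}
The function $H=iu_t+\frac12u_{xx}$ has $\|H\|\le CZ$. The $L^\infty_tL^2_x$ and $L^4_tL^\infty_x$ Strichartz estimates \cite{caz}, summed over unit time intervals, give
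\[
\sup_t\|u\|_{L^2}^2+\int\|u\|_{L^\infty}^2\,dt\le CZ^2,\qquad \|u(t)\|_{L^2}\to0 .
\]
For $\cS$ the mass balance is $\frac12\frac d{dt}\int|u|^2=\int(\sigma+\Gamma g)|u|^2+\im\int(B\bar u^2+G\bar u)$. For $\cS^*$ the first term on the right changes sign. In both cases integration gives
\[
\sigma\|u\|^2\le\|G\|\|u\|+\Big|\iint\bar Bu^2\Big| .
\]
Split $\bar B=B_1+B_2$ with a cutoff, where $B_1$ is smooth with bounded derivatives and $B_2$ is supported in $0\le x\le\eta$. The contribution of $B_2$ is at most $C\eta Z^2$. For $B_1$ we use a normal form. Let $\Lambda=(1-\partial_x^2)^{-1}$, so that $(\Lambda u)_{xx}=\Lambda u-u$. Integration by parts gives
\[
\frac d{dt}\int B_1u\,\Lambda u=-i\int B_1u^2+O_\eta\big((\|u\|_{L^2}+\|H\|_{L^2})\|u\|_{H^{-1}}\big).
\]
Hence $B_1$ contributes at most $C_\eta Z(\|u\|_{-1}+\|u(t_0)\|_{H^{-2}})$. Taking $\eta$ small and using $\|u\|_{-1}^2\le\|u\|\|u\|_{-2}$ proves \eqref{high}.

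\emph{Step 3: gluing.} Take a smooth partition $\chi_1+\chi_2=1$ in the variable $x/kt$, with $\chi_1=1$ for $x<kt/3$ and $\chi_2=1$ for $x>2kt/3$. On the support of $\chi_j$, the coefficients of $\cS$ and $\cS_j$ differ by terms exponentially small in $t$. The derivatives of $\chi_j$ are $O(1/t)$. So for $u\in C_c^\infty(\{t>t_0\})$,
\[
\|\cS_j^*(\chi_ju)\|_{-2}\le C\|\cS^*u\|+Ct_0^{-1}\|u\| .
\]
With \eqref{model} and \eqref{high}, this gives $\|u\|\le C\|\cS^*u\|$ for large $t_0$. The Riesz theorem then provides a real-linear right inverse $G\mapsto u$ of $\cS$ with $\|u\|\le C\|G\|$. Duhamel's formula shows that $u\in C_tL^2$.

Suppose also that $\|G\|_Y:=\|G\|+\|G_t\|<\infty$, and let $D_hu$ be a forward difference quotient in time. Since $W_t$ and $B_t$ are bounded, $\|\cS D_hu\|\le C\|G\|_Y$. The equation bounds $u_t$ in $L^2_tH^{-2}\cap L^\infty_tH^{-2}$, which controls the last two terms of \eqref{high} for $D_hu$. Letting $h\to0$ bounds $\|u_t\|$, and the equation then bounds $\|u_{xx}\|$. Thus
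\[
\|u\|_X:=\|u_t\|+\|u\|_2\le C\|G\|_Y .
\]

\emph{Step 4: the nonlinear equation.} The space $X$ embeds in the bounded continuous $H^1$-valued functions, and hence in $L^\infty_{t,x}$. On its unit ball, $u\mapsto e^{\sigma t}\mathcal N(e^{-\sigma t}u)$ maps into $Y$ with Lipschitz constant $O(e^{-\sigma t_0})$. Also $\|e^{\sigma t}\mathcal R\|_Y=O(e^{-(\sigma_0-\sigma)t_0})$. For large $t_0$ the contraction principle solves \eqref{S} in that ball. The atom number follows by integrating $|\Psi|^2$.
\end{proof}

\subsection{Stability of the beam}

Let $\phi=\phi_\Gamma$ be the state of Theorem~\ref{t1}. We write $\psi=e^{-i\mu t}\phi w$ and $n=|w|^2-1$, and measure perturbations by
\[
d(w)^2=\int_{\mathbb R}\rho|w_x|^2+\int_0^\infty n^2 .
\]
This vanishes exactly when $w$ is a constant phase.

\begin{theorem}\label{t3}
There are $\Gamma_0,\delta_0,C>0$ with the following property. If $0<\Gamma\le\Gamma_0$ and $d(w(0))\le\delta_0$, the solution exists for all $t\ge0$ and
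\[
d(w(t))+\sup_{x\ge0}\big||\psi(x,t)|-|\phi(x)|\big|\le C\,d(w(0)).
\]
Moreover, there is a phase $\gamma(t)$ with $\dot\gamma\to0$ such that $e^{i\mu t-i\gamma(t)}\psi(x,t)\to\phi(x)$ as $t\to\infty$, uniformly on bounded intervals.
\end{theorem}

The pump amplifies a perturbation only near the trap, and we will show that the perturbation is radiated away before it can grow. We use the localized momentum of \cite{bgs} in the beam and virial weights as in \cite{kmm} behind the trap. Combining a virial bound with a linear estimate in frequency follows an idea of \cite{cm}.

\paragraph{Local solutions.} Subtract from $e^{i\mu t}\psi$ the product of $\phi$ with a mollification of $w(0)$ cut off to $x>1$. The remainder lies in $H^1$. The $x$-derivative of its forcing is an $L^2$ function plus a finite measure, and both are admissible in the one-dimensional Strichartz estimates. The usual contraction \cite{caz} gives a unique solution, continuous in the data, for a time depending only on a bound for $d(w(0))$. Difference quotients in $t$ show that $H^2$ regularity propagates. The identities below are derived for such data and extended by continuity.

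\paragraph{Energy.} The field $w$ obeys
\begin{equation}\label{w}
i(w_t+vw_x)=\cL w+Nw,\qquad \cL=-\frac1{2\rho}\partial_x\rho\,\partial_x,\qquad N=\theta\big[F(\rho|w|^2)-F(\rho)\big].
\end{equation}
Put $U=\theta\rho F'(\rho)$ and, for $x>0$, $P(x,n)=\frac12\rho Un^2+\frac13\beta\rho^3n^3$, so that $\partial_nP=\rho N$. The energy $E=\frac12\int\rho|w_x|^2+\int_0^\infty P$ is changed only by the term $vw_x$. Integrating by parts,
\begin{equation}\label{energy}
\dot E=\int(2sv-\Gamma g)\rho|w_x|^2+(vP)\big|_{x=0^+}+\int_0^\infty\partial_x(vP),
\end{equation}
where $\partial_x$ is taken at fixed $n$.

At $\Gamma=0$ define $p=-2\rho\,\partial_\rho M(\rho,0)$ on $x\ge0$. This function is positive, tends to $2c$, and satisfies
\begin{equation}\label{ric}
(\rho p)'=\rho p^2-4\rho U .
\end{equation}
Indeed, differentiating the stationary equation gives $(\cL+2U)s=0$, and $p=-s'/s$; if $s\equiv0$, then $p=2c$ and $U=c^2$. For real $a\in H^1(0,\infty)$ it follows that
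\begin{equation}\label{square}
\int_0^\infty\rho\,(a'^2+4Ua^2)=\int_0^\infty\rho\,(a'+pa)^2+(\rho pa^2)(0).
\end{equation}
The right side controls $\|a\|_{H^1}^2$ because $\inf p>0$. The coercivity of the left side persists for small $\Gamma$. Taking $a=|w|-1$, we obtain for small $d=d(w)$
\begin{equation}\label{coer}
C^{-1}d^2\le E\le Cd^2,\qquad \sup_{x\ge0}|n|\le Cd .
\end{equation}

\paragraph{A linear estimate.} Fix a real $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. For pairs $Z=(a,b)$ with $\int\zeta b=0$, and $R\ge1$, set
\[
[Z]_R^2=\int_{-R}^0\big(|(\phi_0a)'|^2+|(\phi_0b)'|^2\big)+\int_0^R\big(|a'|^2+|b'|^2+|a|^2\big).
\]
For fixed $R$ this is equivalent to the $H^1(-R,R)$ norm. The following lemma says that no oscillation can stay near the trap.

\begin{lemma}
Take $\cL$ and $U$ at $\Gamma=0$. Given $R_0\ge1$ and $\eta>0$, for every sufficiently large $R$ there is $C$ such that
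\[
[Z]_{R_0}\le\eta[Z]_R+C\|(f_1,f_2)\|_{L^2(-R,R)}
\]
whenever $\cL b+\omega a=f_1$ and $(\cL+2U)a+\omega b=\lambda+f_2$ on $(-R,R)$. The bound is uniform in the constants $\omega\in\mathbb R$ and $\lambda\in\mathbb C$.
\end{lemma}

\begin{proof}
Otherwise there are solutions with $R_j\to\infty$, $[Z_j]_{R_0}=1$, $[Z_j]_{R_j}\le1/\eta$ and forcing tending to zero. Testing the second equation against $\zeta$ shows that $\lambda_j$ is bounded. Changing the sign of $b$ if necessary, we may assume $\omega_j\ge0$. We pass to subsequences freely.

Suppose that $\omega_j\to\infty$. The functions $u_\pm=\phi_0(a\pm b)$ solve $-\frac12u_\pm''\pm\omega u_\pm=h_\pm$, with $h_\pm$ precompact in $L^2_{\rm loc}$. Testing against a cutoff times $\bar u_+$ gives $u_+\to0$ in $H^1_{\rm loc}$. With $q=\sqrt{2\omega}$, the derivative of $(u_-'\pm iqu_-)e^{\mp iqx}$ is $-2h_-e^{\mp iqx}$. By the Riemann--Lebesgue lemma these two functions are constant up to a locally uniform $o(1)$. The constants are bounded because $u_-'$ is bounded in $L^2_{\rm loc}$. Hence $u_-\to0$ locally and $|u_-'|^2$ converges weakly to a constant $\ell$, so that
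\[
[Z_j]_R^2\to\frac\ell2\Big(R+\int_0^R\rho^{-1}\Big)\quad\text{for every }R .
\]
The bound $1/\eta$ forces $\ell=0$, which contradicts $[Z_j]_{R_0}=1$.

Suppose instead that $\omega_j\to\omega<\infty$. Then $Z_j$ is bounded in $H^2_{\rm loc}$. It converges in $H^1_{\rm loc}$ to a nonzero unforced solution with $[Z]_\infty<\infty$, which we may take to be real. We show that $a=0$ and that $b$ is constant. Since $\int\zeta b=0$, this is again a contradiction.

If $\omega=0$, then $\rho b'$ is constant and so vanishes. Also $a\in H^1(0,\infty)$ forces $\lambda=0$. On $x<0$ the constant $\rho a'=\phi_0(\phi_0a)'-\phi_0'(\phi_0a)$ is integrable and so vanishes. Then \eqref{square} gives $a=0$.

If $\omega>0$, absorb $\lambda$ into $b$. We use a positivity argument; a related one for bright solitons is in \cite{cgp}. As $x\to+\infty$ the coefficients converge exponentially, so Levinson's theorem \cite{cl} gives a basis of solutions asymptotic to the limiting modes $e^{-\xi x}$. These have
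\[
\xi^2=2c^2\pm2\sqrt{c^4+\omega^2},\qquad \xi^2b=2\omega a .
\]
Only the mode with real $\xi>2c$ is compatible with $a\in L^2$. If its coefficient is nonzero, we may assume that $a$, $b$, $X=-\rho b'$ and $Y=-\rho(a'+pa)$ are positive for large $x$. Set $p=0$ for $x<0$. By \eqref{ric},
\[
-a'=pa+Y/\rho,\qquad -b'=X/\rho,\qquad -X'=2\omega\rho a,\qquad -Y'=2\omega\rho b-pY ,
\]
and $Y(0^-)=Y(0^+)+(\rho pa)(0^+)$. All four functions therefore stay positive as $x$ decreases, and $X\ge X(0)>0$ on $x<0$. This is impossible, because $X=\phi_0'(\phi_0b)-\phi_0(\phi_0b)'$ is integrable there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Suppose that $\delta=\sup_{[0,T]}d(w)$ is small. All constants are independent of $T$ and of small $\Gamma,\delta$. Define $\gamma=\arg\int\zeta w$ and write $w=e^{i\gamma}(1+\varepsilon)$ with $\varepsilon=a+ib$, so that $\int\zeta b=0$. We put $[\varepsilon]_R=[(a,b)]_R$. The Poincar\'e inequality and \eqref{w} give $[\varepsilon]_R\le C_R\delta$ and $|\dot\gamma|\le C\sup_{(0,1)}|\varepsilon|$. Integrating $\varepsilon_x$ from $x=0$, and using the exponential decay of $\phi$, gives $\|\phi\varepsilon\|_{H^1(-\infty,0)}\le C\delta$.

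\emph{Step 1: radiation into the beam.} On $x>0$ put $r=|w|$, $u=(\arg w)_x$ and $D=|w_x|^2+n^2$. Equation \eqref{w} reads
\[
n_t=-vn_x-\rho^{-1}(\rho r^2u)_x,\qquad u_t=-\big(r^{-1}\cL r+\tfrac12u^2+vu+N\big)_x .
\]
Take a smooth nondecreasing $\chi$ that vanishes near $0$, has $\chi'=e^{-x/R}$ for $x\ge1$, and has derivatives bounded uniformly in $R$. With $h=\chi'+2s\chi$, integration by parts gives
\begin{align*}
\frac d{dt}\int_0^\infty\chi\rho nu=\int_0^\infty\rho\Big\{&\big[h(\tfrac12+n)-2s\chi r^2\big]u^2+hvnu+\Big(\chi'+\frac h{2r^2}\Big)r_x^2\\
&+\frac{h'nr_x}{2r}+hnN\Big\}-\int_0^\infty(\chi'P+\chi\,\partial_xP).
\end{align*}
The total integrand on the right equals
\[
A^2\chi'\big(\tfrac12u^2+knu+\tfrac12c^2n^2+\tfrac32r_x^2\big)+O\big((\delta+R^{-1})\chi'+e^{-cx/2}\big)D .
\]
The quadratic form is positive definite for $k<c$. Fix $R_0\ge L+1$ so large that the error $e^{-cx/2}$ is absorbed on $x>R_0$ for all large $R$. Since $\chi\le CR$, we obtain
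\begin{equation}\label{right}
\int_0^T\!\!\int_0^\infty e^{-x/R}D\le C\int_0^T[\varepsilon]_{R_0}^2+CR\delta^2 .
\end{equation}

\emph{Step 2: radiation behind the trap.} On $x<-L$ the function $z=\phi\varepsilon$ solves $iz_t=-\frac12z_{xx}-\mu z+\dot\gamma(z+\phi)$. Now take $\chi=0$ for $x\ge-L$ and $\chi'=e^{2x/R}$ for $x\le x_0=-L-1$, again with uniformly bounded derivatives. Then
\[
\frac d{dt}\int\chi\im(\bar zz_x)=\int\big(\chi'|z_x|^2-\tfrac14\chi'''|z|^2\big)+\dot\gamma\re\int\chi(\bar\phi z_x-\bar z\phi').
\]
Put $\tilde z=e^{x/R}z$ and $\Delta^2=\int_{-\infty}^{x_0}|\tilde z_x|^2$. The part of the first integral over $x<x_0$ equals $\Delta^2-|\tilde z(x_0)|^2/R$, and the rest is $O([\varepsilon]_{R_0}^2)$. We also have $|\tilde z(x)|\le|\tilde z(x_0)|+|x|^{1/2}\Delta$ for $x<x_0$. For $R\ge2/\kappa$ this bounds the last term by $C[\varepsilon]_{R_0}([\varepsilon]_{R_0}+\Delta)$. It also gives $\int_{-R}^0|z_x|^2\le C(\Delta^2+[\varepsilon]_{R_0}^2)$. Hence $\int_0^T\Delta^2$ is bounded by the right side of \eqref{right}, and
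\begin{equation}\label{both}
\int_0^T[\varepsilon]_R^2\le C_1\int_0^T[\varepsilon]_{R_0}^2+C_R\delta^2 ,
\end{equation}
with $C_1$ independent of $R$. Here $\Gamma$ and $\delta$ are taken small, depending on $R$, so that $\phi$ and $n$ can be replaced by $\phi_0$ and $2a$ on $(-R,R)$.

\emph{Step 3: the local norm.} With $\cL$ and $U$ taken at $\Gamma=0$, equation \eqref{w} becomes
\[
i\varepsilon_t=\cL\varepsilon+2Ua+\dot\gamma+f,\qquad \|f\|_{L^2(-R,R)}\le C_R(\Gamma+\delta)[\varepsilon]_R .
\]
Multiply by the cutoff $\max\{0,\min(1,t,T-t)\}$ and Fourier transform in time. The pair $(\hat a,-i\hat b)$ solves the system of the Lemma, with $\dot\gamma$ supplying $\lambda$. Plancherel's theorem gives
\[
\int_0^T[\varepsilon]_{R_0}^2\le\big(2\eta^2+C_R(\Gamma+\delta)^2\big)\int_0^T[\varepsilon]_R^2+C_R\delta^2 ,
\]
where the last term accounts for the two end intervals. Choose first $\eta^2=1/(8C_1)$, then $R$ large, and then $\Gamma,\delta$ small. Together with \eqref{both} and Steps 1 and 2, this yields
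\begin{equation}\label{decay}
\int_0^T\Big([\varepsilon]_{R_0}^2+\Delta^2+\int_0^\infty e^{-x/R}D\Big)dt\le C_2\delta^2 .
\end{equation}

\emph{Step 4: conclusion.} Every coefficient in \eqref{energy} is $O(\Gamma)$, vanishes for $x<-L$, and is $O(\Gamma e^{-cx})$ for $x>0$. So $|\dot E|$ is at most $C\Gamma$ times the integrand of \eqref{decay}. By \eqref{coer},
\[
\delta^2\le C\,d(w(0))^2+CC_2\Gamma\delta^2 .
\]
For small $\Gamma_0$ this gives $\delta\le Cd(w(0))$. A continuity argument then proves global existence and the first assertion.

Now \eqref{decay} holds with $T=\infty$, so $\varepsilon\in L^2_tH^1(I)$ for every bounded interval $I$. Moreover, $\varepsilon$ is bounded in $H^1(I)$ and $\varepsilon_t$ is bounded in $H^{-1}(I)$. Any smoothly localized integral of $|\varepsilon|^2$ is thus integrable and Lipschitz in time, and tends to zero. Interpolation gives locally uniform convergence, and with it $\dot\gamma\to0$.
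\end{proof}

\section{Analytic condition for continuous operation}

By Theorem~\ref{t2}, permanent emission only requires a flat-top emitting state. We now give a condition for one that involves the linear trap alone.

\begin{theorem}\label{t4}
Let $\Gamma>0$, and exclude the exceptional case $m(0,\Gamma)=ic_*$. If
\begin{equation}\label{cond}
\Big|\,m\Big(-\frac{3\alpha^2}{16\beta},\Gamma\Big)\Big|^2<\frac{3\alpha^2}{8\beta},
\end{equation}
then a flat-top emitting state exists. Hence there is a finite cloud that emits a beam of amplitude $A_*$ for all time.
\end{theorem}

\begin{proof}
For $0\le k\le c_*$ write $m((k^2-c_*^2)/2,\Gamma)=s+iv$, where $v>0$. Continuity of the current requires $\rho(0)=A_*^2k/v$. Since $2\beta/3=c_*^2/A_*^4$, equation \eqref{first} at $x=0$ becomes
\begin{equation}\label{Phi}
\Phi(k):=(v-k)^2(c_*^2-v^2)-s^2v^2=0 .
\end{equation}
Condition \eqref{cond} says that $\Phi(0)>0$. As long as $\Phi$ stays positive, $k<v<c_*$. If it were positive on all of $[0,c_*)$, continuity would give $v=c_*$ and $s=0$ at $k=c_*$, which is the excluded case. So $\Phi$ has a first zero $k\in(0,c_*)$, and there $k\le v$, that is, $\rho(0)\le A_*^2$.

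Take $\phi=\sqrt{\rho(0)}\,y/y(0)$ on $x\le0$ and continue it to $x>0$. By \eqref{first}, $\rho'^2=4(\rho-A_*^2)^2(c_*^2\rho^2/A_*^4-k^2)$. The orbit is either the saddle point $\rho=A_*^2$ or part of its homoclinic loop, on which $A_*^2k/c_*\le\rho<A_*^2$. In both cases the density and velocity converge exponentially to $A_*^2$ and $k$.
\end{proof}

For the square trap, with $V=-V_0$ and $g=1$ on $[-L,0]$, we have
\begin{equation}\label{sq}
m=q\,\frac{1+z}{1-z},\qquad z=\frac{\kappa-q}{\kappa+q}\,e^{-2qL},\qquad q^2=\kappa^2-2V_0+2i\Gamma,\quad \re q>0 .
\end{equation}
In the limit of a long trap, \eqref{cond} reduces to $\Gamma^2<V_0(c_*^2-V_0)$.

Consider the parameters of \cite{source}, namely $\alpha=\beta=1$, $V_0=0.09$ and $L=4$, and let $0<\Gamma\le0.13$. At $\kappa=c_*$ we have $q^2=0.195+2i\Gamma$. Thus $|q|^2\le0.325$, $\re q>0.44$ and $|z|<0.03$, so that
\[
|m|<0.571\cdot\frac{1.03}{0.97}<0.61<c_*=\sqrt{3/8}.
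\]
At $\kappa=0$, the equality $m=ic_*$ would require $e^{8q}=(q+ic_*)/(q-ic_*)$. The right side has positive imaginary part. The left side has negative imaginary part, because $0.18\le(\im q)^2\le0.25$ puts $8\im q$ in $(\pi,2\pi)$. Therefore \emph{this device supports permanent CW emission from a finite cloud for every $0<\Gamma\le0.13$}.

For the same trap, \eqref{shallow} holds whenever $0.75\le A^2\le0.98$. Each of these beams is asymptotically stable at sufficiently weak gain.

The flat-top range is bounded from above. Every flat-top emitting state has $k<c_*$ and satisfies \eqref{Phi}, which forces $\im m\le c_*$. By \eqref{sq}, $\im m\sim\sqrt\Gamma$ as $\Gamma\to\infty$, uniformly for $0\le\kappa\le c_*$. A square trap therefore has no such state at large gain.

\section{Discussion and conclusions}

We have proved that the atom laser of \cite{source} can run for all time from a finite number of atoms. Its beam has density $3\alpha/4\beta$ and a velocity that solves \eqref{Phi}, and the sufficient condition \eqref{cond} replaces the waveguide estimate. The critical gain seen in \cite{source} for a Gaussian initial cloud is not a lower limit for CW operation. Emission is possible at arbitrarily weak gain, and in that regime the stationary beam rids the source of small perturbations by radiation alone.

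Three limitations should be stated. First, $\Gamma_0$ comes from a compactness argument, so we do not know whether Theorem~\ref{t3} reaches $\Gamma=0.0375$. Second, the cloud of Theorem~\ref{t2} is specially prepared, and Theorem~\ref{t3} concerns the semi-infinite beam. A free front reflects sound back to the pump, and we do not claim that the finite beam is stable for all time. Third, three-body losses and quantum noise lie outside the model \eqref{nls}.

\end{document}
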